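\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}

\title[Yoneda algebras of cell complexes]{The support of the Yoneda algebra as a topological invariant of cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadofsky and Shelton proved that, for a regular cell complex $X$ that is pure and connected through codimension one faces, Koszulity of the quadratic algebra $R(X)$ depends only on the underlying space. We compute the entire Yoneda algebra of $R(X)$, by generators and relations, for every finite regular cell complex. The answer involves the cohomology of the orientation sheaf on $X$ and on the complements of its points.

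It follows that the set of bidegrees in which the Yoneda algebra is nonzero is a topological invariant, and we determine which sets occur. These results extend to posets with Cohen--Macaulay lower intervals. The invariance fails for arbitrary uniform posets.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and a finite regular cell complex $X$ of dimension $d\ge1$. Cassidy, Phan and Shelton \cite{CPS} attach to $X$ a quadratic algebra $R(X)$, which is recalled below. For a graded algebra $R$ we write $E(R)=\bigoplus E^{p,q}(R)$ for the Yoneda algebra $\Ext_R(\KK,\KK)$, where $p$ is the cohomological degree and $q$ the internal degree. Thus $R$ is Koszul when $E^{p,q}(R)=0$ for all $p\ne q$. Sadofsky and Shelton \cite{SS} proved that if $X$ is pure and connected through codimension one faces, then $R(X)$ is Koszul exactly when $X$ is Cohen--Macaulay, that is, when
\begin{equation}\label{CM}
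\tilde H_i(X)=0\quad\text{and}\quad H_i(X,X-\{x\})=0\qquad\text{for all } i<d \text{ and } x\in X.
\end{equation}
(Coefficients are in $\KK$ unless shown.) So Koszulity is a property of the space. Here we compute the whole algebra $E(R(X))$, with no hypothesis on $X$, and find that the vanishing of each individual group $E^{p,q}$ is a property of the space.

One definition is needed for the statement.

\begin{definition}
The \emph{orientation sheaf} $\omega=\omega_X$ is the sheaf of top local homology groups, with stalks $H_d(X,X-\{x\})$. For $0<n<d$ put
\[
\Sigma_n=\{x\in X: H^n(X-\{x\};\omega)\ne0\},
\]
and if $\Sigma_n\neq\emptyset$ put $e_n=\min(n-1,\dim\Sigma_n)$.
\end{definition}

\begin{theorem}\label{main}
Let $X$ be any finite regular cell complex of dimension $d\ge 1$.
\begin{enumerate}
\item The \emph{support} $\{(p,q):E^{p,q}(R(X))\ne0\}$ is the additive submonoid of $\N^2$ generated by $(1,1)$ and the pairs
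\[
(n+2-e_n,\ d+2-e_n),\qquad 0<n<d,\quad \Sigma_n\ne\emptyset .
\]
In particular it depends only on $\KK$ and the homeomorphism type of $X$.
\item The supports that occur in dimension $d$ are exactly the monoids generated by $(1,1)$ and a set of pairs $(p,q)$ with $3\le p<q\le d+2$. Each occurs for a pure simplicial complex connected through codimension one faces.
\end{enumerate}
\end{theorem}

Part (1) comes from two more precise results. Theorem~\ref{presentation} presents $E(R(X))$ by finitely many generators and relations, and Theorem~\ref{series} gives the dimensions of all the groups $E^{p,q}$. Those dimensions are not topological invariants, since $E^{1,1}$ counts the cells. The theorem of \cite{SS} is the case in which every $\Sigma_n$ is empty, and we recover it as part of Corollary~\ref{koszul}. If only the local half of \eqref{CM} holds, for instance if $X$ is a manifold, then $E(R(X))$ is the free product of its diagonal part with a free algebra on copies of the homology of $X$ (Corollary~\ref{buchsbaum}).

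We now recall the algebras. Let $\Gamma$ be a finite ranked poset with least element $\bar0$, and write $\tau\lessdot\sigma$ if $\sigma$ covers $\tau$ and $\tau\neq\bar0$. The algebra $R(\Gamma)$ has generators $r_\sigma$ of degree one, for $\sigma\ne\bar0$, and relations
\[
r_\sigma r_\tau=0\ \text{ unless }\tau\lessdot\sigma,\qquad\qquad r_\sigma\sum_{\tau\lessdot\sigma}r_\tau=0 .
\]
Let $P$ be a finite poset such that $\bar P=P\cup\{\bar0\}$ is ranked. Form $\hat P$ from $\bar P$ by adding an element $\bar1$ that covers exactly the elements of largest rank. When $P$ is the poset of nonempty cells of $X$ we set $R(X)=R(\hat P)$. For pure $X$ this is the construction of \cite{CPS,SS}.

Call $P$ \emph{admissible} if every open interval of $\bar P$ has reduced homology only in its top dimension. Equivalently, each order complex $\Delta(P_{<\sigma})$, $\sigma\in P$, is Cohen--Macaulay. The poset of cells of $X$ is admissible because these order complexes are spheres. We prove Theorems~\ref{main}(1), \ref{presentation} and~\ref{series} for $R(\hat P)$ with $P$ any admissible poset, taking for $X$ the space of $\Delta(P)$. Some such restriction is necessary, even among the posets called \emph{uniform}. These are the posets in which any two elements covered by a given element are joined by a sequence of such elements, consecutive ones covering a common element.

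\begin{example}\label{dual}
There are posets $P$ and $Q$ with the same order complex, with $\hat P$ and $\hat Q$ uniform, such that $E^{3,4}(R(\hat P))=0$ and $E^{3,4}(R(\hat Q))\ne0$.
\end{example}

This is verified in the appendix. We have no formula for $E(R(\hat P))$ when $P$ is not admissible.

The closest work since \cite{SS} concerns the Koszul question for posets. Kloefkorn and Shelton \cite[Theorem 1.2]{KS} proved that $P$ is admissible if and only if $\bar P$ is uniform and $R(\bar P)$ is Koszul. Kloefkorn \cite{Kl} removed uniformity, by means of a combinatorial condition called weakly Cohen--Macaulay. These criteria do not describe $E(R)$ when $R$ is not Koszul. Retakh, Serconek and Wilson \cite{RSW} expressed the Hilbert series of $R(\Gamma)$ through order homology. Shelton \cite{Sh} computed the Yoneda algebra of the associated graded splitting algebra of $\Gamma$. For uniform $\Gamma$ that is $E(R^!)$, which is finite dimensional, whereas $E(R)$ contains the infinite dimensional quadratic dual $R^!$. From this literature we use one result: $R(\bar P)$ is Koszul for admissible $P$. For cell complexes this goes back to \cite{CPS}.

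There are two parallels in commutative algebra. \`Alvarez Montaner and Yanagawa \cite{AY} use sheaves to show that Lyubeznik numbers of face rings are topological invariants. D'Al\`i and Venturello \cite{DV} relate Serre's conditions to partial Koszulity of a different algebra, in the spirit of Proposition~\ref{serre} below.

\section{The Yoneda algebra and flag cohomology}

Throughout, $P$ is an admissible poset and $X$ is the space of $\Delta(P)$, of dimension $d\ge1$. We put $R=R(\hat P)$ and $S=R(\bar P)$. The elements of $P$ are called cells. The dimension $|\sigma|$ is the rank of $\sigma$ minus one, so $|\bar1|=d+1$. The \emph{open cell} of $\sigma$ is the union of the open simplices of $\Delta(P)$ with largest vertex $\sigma$. It has dimension $|\sigma|$, and for a regular cell complex it is the usual open cell.

\begin{definition}
Let $\sigma\in P\cup\{\bar1\}$ have dimension $k$. A \emph{flag at $\sigma$} is a chain $\sigma=\sigma_k\lessdot\dots\lessdot\sigma_{d+1}=\bar1$. Let $\Omega_\sigma$ be the space of $\KK$-valued functions on flags at $\sigma$ whose sum over $\sigma_i$, the other entries being fixed, vanishes for each $k<i\le d$. Put
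\[
C^k=\bigoplus_{|\sigma|=k}\Omega_\sigma\qquad(0\le k\le d+1),
\]
and let $\delta:C^k\to C^{k+1}$ be summation over the first entry of a flag.
\end{definition}

Clearly $\delta^2=0$. We write $Z^k$ and $B^k$ for the cocycles and coboundaries of $C$, and $c_\sigma$ for the component of $c\in C$ in $\Omega_\sigma$. For a cell $\sigma$ we have $\Omega_\sigma=\tilde H_{d-|\sigma|-1}(P_{>\sigma})$, so $C$ is a form of the Whitney complex of a poset; compare \cite[\S4]{Kl}. Let $C_{\ge\sigma}$ be the subcomplex $\bigoplus_{\rho\ge\sigma}\Omega_\rho$. By definition, $\delta$ maps $\Omega_\sigma$ isomorphically onto the cocycles of $C_{\ge\sigma}^{|\sigma|+1}$. Hence
\begin{equation}\label{low}
H^m(C_{\ge\sigma})=0\qquad\text{for }\sigma\in P,\ m\le|\sigma|+1 .
\end{equation}
Put $H^n=H^n(C)$ and $H^n(\sigma)=H^n(C/C_{\ge\sigma})$. Lemma~\ref{sheaf} will show that
\begin{equation}\label{identify}
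H^n\cong H^n(X;\omega),\qquad H^n(\sigma)\cong H^n(X-\{x\};\omega)
\end{equation}
for $n<d$ and $x$ in the open cell of $\sigma$. For $\alpha<\sigma$ there are restriction maps $H^n\to H^n(\sigma)\to H^n(\alpha)$. We use one letter for a class and its restrictions.

The quadratic dual $R^!$ has generators $a_\sigma$, for $\sigma\in P\cup\{\bar1\}$, and relations
\begin{equation}\label{dualrel}
a_\sigma(a_\alpha-a_\beta)=0\qquad(\alpha,\beta\lessdot\sigma).
\end{equation}
It is the diagonal part of $E(R)$. We take $E(R)$ to be the cohomology of the cobar construction $\Cob(R)$, the tensor algebra on $R_+^*$ with differential dual to multiplication; see \cite[Chapters 1 and 2]{PP}.

\begin{theorem}\label{presentation}
The algebra $E(R)$ is obtained from $R^!$ by adjoining, for each $0<n<d$, the generators
\begin{enumerate}
\item $\eta_k$ for $0\le k<n$, depending linearly on $\eta\in H^n$,
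\item $\xi_\sigma$ for each cell $\sigma$ of dimension $k<n$, depending linearly on $\xi\in H^n(\sigma)$,
\end{enumerate}
both of bidegree $(n+2-k,\,d+2-k)$, subject only to the relations
\begin{equation}\label{relations}
\xi_\sigma(a_\alpha-a_\beta)=\xi_\beta-\xi_\alpha,\qquad\qquad
\eta_\sigma=\eta_k-\eta_{k+1}a_\sigma .
\end{equation}
Here $k=|\sigma|<n$, $\alpha,\beta\lessdot\sigma$, and $\eta_n$ is read as $0$.
\end{theorem}

Let $b_n=\dim H^n$ and $b_n(\sigma)=\dim H^n(\sigma)$, and let $\mu$ be the M\"obius function of $P$. Define polynomials
\begin{align*}
u_\sigma(z)&=\sum_{\tau\in P,\ \tau\le\sigma}\mu(\tau,\sigma)\,z^{|\sigma|-|\tau|}(1+z+\dots+z^{|\tau|}),\\
w_n(z)&=b_n(1+z+\dots+z^{n-1})+\sum_{|\sigma|<n}\bigl(b_n(\sigma)-b_n\bigr)z^{n-1-|\sigma|}u_\sigma(z).
\end{align*}
We always have $u_\sigma(0)=1$. If $\sigma$ is a simplex then $u_\sigma(z)=(1-z)^{|\sigma|}$.

\begin{theorem}\label{series}
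Let $\Pi(s,t)=\sum\dim E^{p,q}(R)\,s^pt^q$, let $h_R$ be the Hilbert series of $R$, and put $z=st$. Then
\[
\frac1{\Pi(s,t)}=h_R(-z)-z^3\sum_{n=1}^{d-1}\bigl(t^{d-n}-(-z)^{d-n}\bigr)w_n(z).
\]
\end{theorem}

The first step is to reduce both theorems to a Koszul complex. This is the familiar way to treat a trivial extension of a Koszul algebra; see for example \cite{Roos}. Let $A=S^!$, which has generators $a_\sigma$, $\sigma\in P$, and relations \eqref{dualrel}. Write $h(z)$ for its Hilbert series. For $k\le d$ define
\[
\kappa:C^k\otimes A\to C^k\otimes A,\qquad \kappa(c\otimes a)=\sum_{|\sigma|=k}c_\sigma\otimes a_\sigma a .
\]
Let $\cK^k=Z^k\otimes A$ for $0\le k\le d+1$, and give $Z^k\otimes A_j$ the bidegree $(j+1,\,j+d+2-k)$.

\begin{lemma}\label{cobar}
With differential $\delta\kappa$, $\cK$ is a complex of right $A$-modules. Its cohomology $W$ embeds in $E(R)$ as a bigraded right $A$-module, and multiplication gives a linear isomorphism $A\otimes T(W)\to E(R)$, where $T(W)$ is the tensor algebra.
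\end{lemma}

\begin{proof}
Since $R_+r_{\bar1}=0$, the right ideal $M=r_{\bar1}R$ is two-sided and $R_+M=0$. Killing $r_{\bar1}$ retracts $R$ onto $S$, so $R=S\oplus M$. The cobar differential therefore maps $S_+^*$ into $S_+^*\otimes S_+^*$ and $M^*$ into $M^*\otimes S_+^*$. Cutting a word in front of each letter from $M^*$ gives an isomorphism of complexes
\[
\Cob(R)\cong\Cob(S)\otimes T\bigl(M^*\otimes\Cob(S)\bigr).
\]
As $S$ is Koszul, the algebra map $\Cob(S)\to A$ that kills $S_j^*$ for $j\ge2$ is a quasi-isomorphism. Filtering by the degree in $M^*$, we see that $M^*\otimes\Cob(S)\to M^*\otimes A$ is also a quasi-isomorphism. The differential on the target is $c\otimes a\mapsto\sum_\sigma c(\,\cdot\,r_\sigma)\otimes a_\sigma a$.

The space $M_{d+2-k}$ is spanned by the monomials $r_{\sigma_{d+1}}\cdots r_{\sigma_k}$ of flags. The relations among them say that the sum over $\sigma_i$ vanishes for each $k\le i\le d$. So $M^*_{d+2-k}=Z^k$, and $c(\,\cdot\,r_\sigma)=\delta c_\sigma$. Thus $M^*\otimes A=\cK$, and the K\"unneth formula finishes the proof.
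\end{proof}

Put $W_n=H^{n+1}(\cK)$ for $-1\le n\le d$. This module lies on the line $q-p=d-n$. We can now prove the theorems, granting two things: the computation of $W_n$ in Section~\ref{algebra} (Proposition~\ref{module}), and the isomorphisms \eqref{identify}, which are proved in Section~\ref{topology}.

\begin{proof}[Proof of Theorems~\ref{presentation} and~\ref{series}]
Consider the algebra generated by $A$ and the vector space $W$, with the products $W\cdot A$ prescribed by the module structure. It is spanned by $A\cdot T(W)$, so by Lemma~\ref{cobar} it is $E(R)$. Thus a presentation of the module $W$ gives a presentation of $E(R)$ over $A$. We have $Z^{d+1}=\KK$, and $Z^d$ consists of the functions on $d$-cells with sum zero. Hence $W_d=A/\sum_{\alpha,\beta\lessdot\bar1}(a_\alpha-a_\beta)A$. This summand supplies $a_{\bar1}$ and its relations \eqref{dualrel}, so it enlarges $A$ to $R^!$. By Proposition~\ref{module} the other summands supply the generators and relations of Theorem~\ref{presentation}.

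By the same proposition $W_n$ has Hilbert series $t^{d-n}z^3w_n(z)h(z)$ for $0<n<d$. The series of $A$ and $W_d$ involve only $z$. So Lemma~\ref{cobar} gives
\[
1/\Pi(s,t)=F(z)-z^3\sum_{n=1}^{d-1} t^{d-n}w_n(z)
\]
for some power series $F$. The Euler characteristic of $\Cob(R)$ gives $\Pi(-1,t)h_R(t)=1$. Setting $s=-1$ and $t=-z$ we find $F(z)=h_R(-z)+z^3\sum_n(-z)^{d-n}w_n(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By \eqref{identify}, $\Sigma_n$ is the union of the open cells with $b_n(\sigma)\ne0$. We use \eqref{low} and the exact sequence
\begin{equation}\label{les}
H^n(C_{\ge\sigma})\to H^n\to H^n(\sigma)\to H^{n+1}(C_{\ge\sigma})\to H^{n+1}.
\end{equation}
Suppose $b_n\ne0$. For $|\sigma|\ge n-1$ we have $b_n(\sigma)\ge b_n$. So $\dim\Sigma_n=d$, $e_n=n-1$ and $w_n(0)\ge b_n>0$. Suppose instead $b_n=0$. Then $b_n(\sigma)=0$ for $|\sigma|\ge n$, and $w_n=\sum_\sigma b_n(\sigma)z^{n-1-|\sigma|}u_\sigma$. We conclude that $w_n=0$ if $\Sigma_n$ is empty, and that otherwise the lowest term of $w_n$ has degree $n-1-e_n$.

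Therefore, for $0<n<d$, $W_n$ is zero if $\Sigma_n$ is empty, and otherwise its lowest bidegree is $(n+2-e_n,d+2-e_n)$. Its other bidegrees exceed this one by multiples of $(1,1)$. The spaces $A$ and $W_d$ lie on the diagonal, and $A_j\ne0$ for all $j$ because $a_\sigma\mapsto z$ maps $A$ onto $\KK[z]$. The result follows from $E(R)\cong A\otimes T(W)$.
\end{proof}

Part (2) of Theorem~\ref{main} is proved in the appendix.

\section{Cohomology of the Koszul complex}\label{algebra}

The map $\kappa$ mixes the two factors of $C\otimes A$. We shall pass to a larger complex in which the differential is simply $\delta$.

The space of relations of $A$ is a direct sum over the first letter $a_\sigma$. Hence
\begin{equation}\label{split}
A_+=\bigoplus_{\sigma\in P}a_\sigma A,\qquad
J_\sigma:=\{a:a_\sigma a=0\}=\sum_{\alpha,\beta\lessdot\sigma}(a_\alpha-a_\beta)A .
\end{equation}
For a cell $\rho$ of dimension $m$ and $0\le k\le m$, choose a chain $\rho_k\lessdot\dots\lessdot\rho_m=\rho$ and put $a_{\rho,k}=a_{\rho_m}\cdots a_{\rho_k}$. Put also $a_{\rho,m+1}=1$. Since $\Delta(P_{<\rho})$ is Cohen--Macaulay, any two of its maximal chains are joined by changing one element at a time \cite[\S11]{Bj}. By \eqref{dualrel} such a change does not affect the product, so $a_{\rho,k}$ is independent of the chain.

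Let $L$ be the free right $A$-module on $f_0,f_1,\dots$, with $\deg f_k=-k$, and let $L_m=\bigoplus_{k\le m}f_kA$. Define
\[
g_\sigma=f_{|\sigma|}-f_{|\sigma|+1}a_\sigma,\qquad\qquad \Psi_\rho=\sum_{\sigma\le\rho}g_\sigma A .
\]
For $\alpha,\beta\lessdot\sigma$ we have
\begin{equation}\label{grel}
g_\sigma(a_\alpha-a_\beta)=f_{|\sigma|}(a_\alpha-a_\beta)=g_\beta-g_\alpha .
\end{equation}
Choose a graded vector space complement $N_\sigma$ to $J_\sigma$ in $A$, and put $T_\sigma=g_\sigma N_\sigma$.

\begin{lemma}\label{basis}
Let $\rho$ be a cell of dimension $m$.
\begin{enumerate}
\item The sum of all the $T_\sigma$ is direct, and its intersection with $L_k$ is $\bigoplus_{|\sigma|<k}T_\sigma$. Moreover $\Psi_\rho=\bigoplus_{\sigma\le\rho}T_\sigma$.
\item $\Psi_\rho$ is the kernel of the $A$-linear map $\pi_\rho:L_{m+1}\to A$ with $\pi_\rho(f_k)=a_{\rho,k}$. In particular $L_{m+1}=\Psi_\rho\oplus f_{m+1}A$.
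\item The Hilbert series of $T_\sigma$ is $z^{-|\sigma|}u_\sigma(z)h(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a sum $\sum g_\sigma\nu_\sigma$ with $\nu_\sigma\in N_\sigma$ not all zero, and let $j$ be the largest dimension of a cell with $\nu_\sigma\ne0$. The coefficient of $f_{j+1}$ is $-\sum_{|\sigma|=j}a_\sigma\nu_\sigma$, which is nonzero by \eqref{split}. This proves the first sentence. By \eqref{grel} we have $g_\sigma J_\sigma\subseteq\sum_{\alpha\lessdot\sigma}g_\alpha A$, and the second sentence follows by induction on dimension.

(2) If $\sigma\le\rho$ has dimension $k$, a chain through $\sigma$ shows that $a_{\rho,k}=a_{\rho,k+1}a_\sigma$. So $\pi_\rho(g_\sigma)=0$. On the other hand, modulo $\Psi_\rho$ we have
\[
f_k\equiv f_{k+1}a_{\rho_k}\equiv f_{k+2}a_{\rho_{k+1}}a_{\rho_k}\equiv\dots\equiv f_{m+1}a_{\rho,k}.
\]
So every $l\in L_{m+1}$ is congruent to $f_{m+1}\pi_\rho(l)$.

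(3) By (1) and (2), the Hilbert series of the $T_\sigma$ with $\sigma\le\rho$ add up to $(1+z^{-1}+\dots+z^{-m})h(z)$. Apply M\"obius inversion.
\end{proof}

\begin{proposition}\label{module}
We have $W_{-1}=W_0=0$. For $0<n<d$, $W_n$ is the right $A$-module with the generators $\eta_k$, $\xi_\sigma$ and the relations \eqref{relations} of Theorem~\ref{presentation}. Its Hilbert series is $t^{d-n}z^3w_n(z)h(z)$.
\end{proposition}

\begin{proof}
For $0\le k\le d$ put
\[
\Psi^k=\bigoplus_{|\rho|=k}\Omega_\rho\otimes\Psi_\rho=\bigoplus_{\sigma\in P}C^k_{\ge\sigma}\otimes T_\sigma\ \subseteq\ C^k\otimes L_{k+1}.
\]
The second description shows that $\delta\Psi^k\subseteq\Psi^{k+1}$ for $k<d$. The first shows that $\Psi^k$ is the kernel of
\[
\pi:C^k\otimes L_{k+1}\to C^k\otimes A,\qquad \pi(c\otimes l)=\sum_{|\rho|=k}c_\rho\otimes\pi_\rho(l).
\]
For $y\in C^k\otimes A$, write $f_jy$ for the corresponding element of $C^k\otimes f_jA$. Then $\pi(f_{k+1}y)=y$ and $\pi(f_ky)=\kappa y$.

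The map $\delta$ is injective on each $\Omega_\rho$ with $\rho\in P$, and the spaces $a_\rho A$ are independent. So $\delta$ is injective on $\bigoplus_{|\rho|=k}\Omega_\rho\otimes a_\rho A$, a space that contains $\pi(C^k\otimes L_k)$. In particular the cocycles of $\cK$ in degree $k\le d$ are
\[
Y^k=\{y\in Z^k\otimes A:\kappa y=0\}=\{y\in Z^k\otimes A:f_ky\in\Psi^k\}.
\]
Since $J_\sigma=0$ when $|\sigma|=0$, we get $W_{-1}=Y^0=0$. Now fix $0\le n<d$, and define an $A$-module $U$ and an $A$-linear map $\theta$ by
\[
U=\{v\in C^n\otimes L_n:\delta v\in\Psi^{n+1}\},\qquad \theta=\delta\pi:U\to Z^{n+1}\otimes A .
\]

\emph{Step 1: the image of $\theta$ is $Y^{n+1}$.}
For $v\in U$ we have $v-f_{n+1}\pi v\in\Psi^n$. Applying $\delta$ gives $f_{n+1}\theta v\in\Psi^{n+1}$, so $\theta v\in Y^{n+1}$.

Conversely let $y\in Y^{n+1}$. By Lemma~\ref{basis}(1), $f_{n+1}y$ lies in $\bigoplus_{|\sigma|\le n}C^{n+1}_{\ge\sigma}\otimes T_\sigma$, and each of its components is killed by $\delta$. By \eqref{low}, the components with $|\sigma|=n$ add up to $\delta v'$ for some $v'\in\Psi^n$. The other components lie in $C^{n+1}\otimes L_n$. Write $v'=f_{n+1}y'-v$ with $v\in C^n\otimes L_n$. Comparing coefficients of $f_{n+1}$ gives $\delta y'=y$, and $\pi v'=0$ gives $\pi v=y'$. Finally $\delta v=f_{n+1}y-\delta v'\in\Psi^{n+1}$. So $v\in U$ and $\theta v=y$.

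\emph{Step 2: the kernel of $U\to W_n$.}
As $\delta$ is injective on $\pi(C^n\otimes L_n)$, the kernel of $\theta$ is $U'=\Psi^n\cap(C^n\otimes L_n)$. The coboundaries in $\cK^{n+1}$ are $\delta\kappa(Z^n\otimes A)=\theta(Z^n\otimes f_nA)$. Hence
\[
W_n\cong U/(U'+Z^n\otimes f_nA).
\]
For $n=0$, Lemma~\ref{basis}(1) gives $U=Z^0\otimes f_0A$, so $W_0=0$. From now on let $n>0$. By Lemma~\ref{basis}(2) we have $C^{n-1}\otimes L_n=\Psi^{n-1}\oplus(C^{n-1}\otimes f_nA)$. Applying $\delta$ shows that $B^n\otimes L_n\subseteq U'+Z^n\otimes f_nA$. Thus $W_n$ is the cokernel of the natural map
\begin{equation}\label{coker}
H^n\otimes f_nA\longrightarrow \bar U:=U/(U'+B^n\otimes L_n).
\end{equation}

\emph{Step 3: the Hilbert series.}
Choose a graded vector space $T_*$ with $L_n=T_*\oplus\bigoplus_{|\sigma|<n}T_\sigma$. By Lemma~\ref{basis}(1),
\[
U=(Z^n\otimes T_*)\oplus\bigoplus_{|\sigma|<n}\{c\in C^n:\delta c\in C_{\ge\sigma}\}\otimes T_\sigma,
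\qquad U'=\bigoplus_{|\sigma|<n}C^n_{\ge\sigma}\otimes T_\sigma .
\]
Therefore
\begin{equation}\label{decomp}
\bar U=(H^n\otimes T_*)\oplus\bigoplus_{|\sigma|<n}H^n(\sigma)\otimes T_\sigma .
\end{equation}
By \eqref{low}, $H^n\to H^n(\sigma)$ is injective when $|\sigma|=n-1$. So the kernel of $H^n\otimes L_n\to\bar U$ involves only the $T_\sigma$ with $|\sigma|\le n-2$, and these lie in $L_{n-1}$. It follows that \eqref{coker} is injective. By Lemma~\ref{basis}(3) its cokernel has Hilbert series
\[
h(z)\Bigl(b_n\sum_{k<n}z^{-k}+\sum_{|\sigma|<n}\bigl(b_n(\sigma)-b_n\bigr)z^{-|\sigma|}u_\sigma(z)\Bigr)=z^{1-n}w_n(z)h(z)
\]
in the grading of $L$. The map $\theta$ carries degree $j$ into $Z^{n+1}\otimes A_{n+1+j}$, which has bidegree $(n+2+j,\,d+2+j)$. So the series of $W_n$ is obtained on multiplying by $t^{d-n}z^{n+2}$.

\emph{Step 4: the presentation.}
Let $\widetilde W$ be the module with the stated generators and relations, except that the $\eta_n$ are kept as further generators. Define $\widetilde W\to\bar U$ by $\eta_k\mapsto c\otimes f_k$ and $\xi_\sigma\mapsto c\otimes g_\sigma$, where $c\in C^n$ represents the class in question. This does not depend on $c$. It respects the relations, by \eqref{grel} and the definition of $g_\sigma$.

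By the second relation, the $A$-linear map $H^n\otimes L_n\to\widetilde W$ given by $\eta\otimes f_k\mapsto\eta_k$ sends $\eta\otimes g_\sigma$ to $\eta_\sigma$. So $\widetilde W$ is spanned by the image of $H^n\otimes T_*$ and the elements $\xi_\sigma a$. By the first relation and induction on $|\sigma|$, it is enough to take $a\in N_\sigma$. We obtain a linear surjection from the right side of \eqref{decomp} onto $\widetilde W$ whose composite with $\widetilde W\to\bar U$ is the identity. Hence $\widetilde W\cong\bar U$. Taking the cokernel of \eqref{coker} amounts to setting $\eta_n=0$.
\end{proof}

\section{Singularities detected by the orientation sheaf}\label{topology}

\subsection{The complex $C$ computes the cohomology of $\omega$}

We use Poincar\'e duality in the following form \cite[V.9]{Br}; see \cite{WW} for a simplicial account. If $Y$ is a finite polyhedron whose local homology is concentrated in degree $m=\dim Y$, then
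\begin{equation}\label{PD}
H^j_c(V;\omega_Y)\cong H_{m-j}(V),\qquad H^j(V;\omega_Y)\cong H^{BM}_{m-j}(V),
\end{equation}
naturally in the open set $V\subseteq Y$. Here $H^{BM}$ is Borel--Moore homology. The comparison map in the next proof is an analogue of one in \cite[\S4]{KS}.

\begin{lemma}\label{sheaf}
For $n<d$ and $x$ in the open cell of $\sigma$ there are isomorphisms \eqref{identify}, compatible with restriction from $X$ to $X-\{x\}$.
\end{lemma}

\begin{proof}
The sheaf $\omega$ is constant on each open simplex $F$ of $\Delta(P)$. Its stalk $\omega_F$ there is a space of relative $d$-cycles. Explicitly, it consists of the functions on chains $\sigma_0<\dots<\sigma_d$ containing $F$ whose sum over $\sigma_i$ vanishes whenever $F$ has no element of dimension $i$. The simplicial cochain complex $\cC=\bigoplus_F\omega_F$, whose differential is the signed sum of the restriction maps, computes $H^*(X;\omega)$.

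Let $G$ be the open simplex containing $x$, so that $\max G=\sigma$, and let $\st G$ be its open star. The subcomplex $\cC_G=\bigoplus_{F\supseteq G}\omega_F$ computes $H_c^*(\st G;\omega)$, and $\cC/\cC_G$ computes $H^*(X-\st G;\omega)$. Restriction from $X-\{x\}$ to $X-\st G$ is an isomorphism on cohomology with coefficients in $\omega$. Indeed this holds for the constant sheaf on any closed simplex, by radial retraction from $x$, and $\omega$ has a finite resolution by sums of such sheaves.

Call a chain $F=(\sigma_0<\dots<\sigma_k)$ \emph{initial} if $|\sigma_i|=i$ for all $i$. In that case $\omega_F=\Omega_{\sigma_k}$. Define $\Phi:\cC\to C/C^{d+1}$ to be $(-1)^{k(k+1)/2}$ times this identification on initial chains, and zero on the others. On initial chains $\Phi$ visibly commutes with the differentials. A chain $F$ that is not initial can become so only by filling in one missing dimension $i$, and the sum over the ways of doing this vanishes by the definition of $\omega_F$. So $\Phi$ is a chain map. It sends $\cC_G$ to the image of $C_{\ge\sigma}$. We claim that $\Phi$ and this restriction of it are both quasi-isomorphisms. The lemma follows, since omitting $C^{d+1}$ does not affect degrees $n<d$.

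We treat both maps at once by allowing $G$ to be empty. Filter by the dimension of the largest element of a chain. The associated graded map is the sum of the maps
\[
\bigoplus_{F\supseteq G,\ \max F=\rho}\omega_F\longrightarrow\Omega_\rho ,
\]
over the cells $\rho$ with $G\subseteq P_{\le\rho}$. Let $Y=\Delta(P_{\le\rho})$, which is Cohen--Macaulay of dimension $|\rho|$, and let $V$ be the open star of $G\cup\{\rho\}$ in $Y$. For $\max F=\rho$ we have $\omega_F=(\omega_Y)_F\otimes\Omega_\rho$. So the source computes $H_c^*(V;\omega_Y)\otimes\Omega_\rho$. As $V$ is contractible, \eqref{PD} shows that this is one copy of $\Omega_\rho$, in the top degree $|\rho|$. The displayed map is onto in that degree. It is therefore a quasi-isomorphism, by counting dimensions.
\end{proof}

\begin{corollary}\label{buchsbaum}
Suppose that $H_i(X,X-\{x\})=0$ for all $x\in X$ and $i<d$. Then $E(R)$ is the free product of $R^!$ with the tensor algebra on the bigraded space that has one copy of $H_{q-p}(X)$ in each bidegree $(p,q)$ with $3\le p<q\le d+2$.
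\end{corollary}

\begin{proof}
By Lemma~\ref{sheaf} and \eqref{PD}, the map $H^n\to H^n(\sigma)$ is $H_{d-n}(X)\to H_{d-n}(X,\{x\})$, which is bijective for $n<d$. So the second relation in \eqref{relations} eliminates all the generators $\xi_\sigma$. The first relation then follows from \eqref{dualrel}, as in \eqref{grel}. This leaves the $\eta_k$, with no relations.
\end{proof}

\subsection{Vanishing near the diagonal is governed by Serre's conditions}

We now translate the emptiness of the sets $\Sigma_n$ into ordinary homology. By Theorem~\ref{main}(1) we may subdivide, so in this subsection $P$ is the poset of nonempty faces of a simplicial complex $X$. For $\sigma\in\bar P$, the complex $\Delta(P_{>\sigma})$ is then a subdivision of $\lk\sigma$, where $\lk\bar0=X$. A pure complex satisfies \emph{Serre's condition} $(S_r)$ if
\[
\tilde H_j(\lk\sigma)=0\qquad\text{for all }\sigma\in\bar P\text{ and } j<\min(r-1,\dim\lk\sigma).
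\]
Condition $(S_{d+1})$ is equivalent to \eqref{CM}, by \cite{Mu}.

\begin{lemma}\label{links}
Let $X$ be pure and $0\le r<d$. Then $X$ satisfies $(S_{r+2})$ if and only if $H^m(C)=0$ and $H^m(C_{\ge\sigma})=0$ for all $\sigma\in P$ and $m\ge d-r$.
\end{lemma}

\begin{proof}
For $\sigma\in\bar P$ let $C_{>\sigma}=\bigoplus_{\rho>\sigma}\Omega_\rho$, so that $C_{>\bar0}=C$. Condition $(S_{r+2})$ asks that $\tilde H_j(P_{>\sigma})$ vanish whenever $j\le r$ and $j<\dim\lk\sigma$. By \eqref{low}, the other condition asks that $H^{d-j}(C_{>\sigma})$ vanish for the same $\sigma$ and $j$. By descending induction on $\sigma$, it is enough to prove that
\[
\tilde H_j(P_{>\sigma})\cong H^{d-j}(C_{>\sigma})\qquad(j\le r)
\]
under the assumption that the first vanishing holds at every cell $\tau>\sigma$.

Filter the augmented chain complex of $\Delta(P_{>\sigma})$ by the dimension of the least element of a chain, assigning the empty chain to $\bar1$. In total degree $j\ge0$ the $E^1$ page is $\bigoplus_{\tau\in P_{>\sigma}}\tilde H_{j-1}(P_{>\tau})$, and in degree $-1$ it is $\Omega_{\bar1}$. The terms with $j=d-|\tau|$ are the spaces $\Omega_\tau$, and under $d^1$ they form the complex $C_{>\sigma}$. By assumption all other terms vanish for $j\le r+1$. This gives the isomorphism.
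\end{proof}

\begin{proposition}\label{serre}
Let $X$ be pure and connected through codimension one faces, and let $0<r<d$. Then $E^{p,q}(R)=0$ for all $0<q-p\le r$ if and only if $X$ satisfies $(S_{r+1})$ and $H^{d-r}(X;\omega)=0$. This holds in particular if $X$ satisfies $(S_{r+2})$.
\end{proposition}

\begin{proof}
For a $(d-1)$-cell $\tau$, the space $\delta\Omega_\tau$ consists of the functions with sum zero on the $d$-cells containing $\tau$. So the connectivity hypothesis gives $H^d(C)=0$, and clearly $H^{d+1}(C)=0$.

By Theorem~\ref{main}(1), the stated groups $E^{p,q}$ vanish exactly when $H^n(\sigma)=0$ for all $\sigma$ and all $d-r\le n<d$. Taking $|\sigma|=d$, we see that this forces $H^n=0$ in the same range. By \eqref{les} it is therefore equivalent to
\begin{equation}\label{rows}
H^m(C)=0\ \ (m\ge d-r)\qquad\text{and}\qquad H^m(C_{\ge\sigma})=0\ \ (m>d-r,\ \sigma\in P).
\end{equation}
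Now apply Lemma~\ref{links}, with $r-1$ for the first assertion and with $r$ for the second.
\end{proof}

The \emph{strong components} of $X$ are the closures of the classes of $d$-cells, under the equivalence relation generated by sharing a $(d-1)$-cell. The next statement contains the theorem of \cite{SS}. For complexes with several strong components it is a topological counterpart of the criterion in \cite{Kl}.

\begin{corollary}\label{koszul}
The algebra $R(X)$ is Koszul if and only if every strong component of $X$ satisfies \eqref{CM}.
\end{corollary}

\begin{proof}
For $d=1$ both statements are true, so let $d\ge2$. Suppose first that $X$ is pure and has one strong component. Then Koszulity is \eqref{rows} with $r=d-1$. Since $H^1(C_{\ge\sigma})=0$ by \eqref{low}, Lemma~\ref{links} identifies this condition with $(S_{d+1})$.

In general $\omega_X$ is the direct sum of the orientation sheaves of the strong components $X_i$, extended by zero, because distinct components share no $(d-1)$-cell. We saw in the proof of Theorem~\ref{main}(1) that $\Sigma_n(X_i)=\emptyset$ forces $H^n(X_i;\omega_{X_i})=0$. Hence $\Sigma_n(X)$ is empty if and only if every $\Sigma_n(X_i)$ is empty.
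\end{proof}

\appendix
\section{Examples with prescribed singularities}

All the supports in Theorem~\ref{main} can be obtained by collapsing spheres in the boundary of a ball.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The generators in part (1) satisfy $3\le p<q\le d+2$, since $0\le e_n<n<d$. Conversely, take a set of such pairs. Because the monoid contains $(1,1)$, we may assume that the differences $q-p$ are distinct. For each pair put $i=q-p$ and $e=d+2-q$, so that $i+e\le d-1$.

Let $I=[0,1]$ and $D=I^d$. Embed the cubes $I^i\times I^e$ affinely and disjointly in $\partial D$, and let $\Lambda$ be the union of the sets $\partial I^i\times I^e$. Then $\dim\Lambda\le d-2$. Let $\gamma:D\to X$ be the quotient map that collapses each sphere $\partial I^i\times\{y\}$ to its own point.

To triangulate $X$, choose a piecewise linear map $f$ from $D$ to a Euclidean space whose restriction to $\Lambda$ has these spheres as its fibres. Let $\lambda$ be the distance from $\Lambda$, or $1$ if $\Lambda$ is empty. Then $v\mapsto(f(v),\lambda(v),\lambda(v)v)$ identifies $X$ with a compact semialgebraic set, and such sets are triangulable \cite[\S9.2]{BCR}. The interior of $D$ maps onto a dense open $d$-ball $O\subseteq X$. So any triangulation is pure. It is also connected through codimension one faces, because a closed set of dimension at most $d-2$ cannot separate $O$.

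We claim that the stalk of $\omega$ is zero at each $x\in\gamma(\partial D)$. Let $c$ be a section over an open neighbourhood $V$ of $x$. Let $V'$ be the union of the components of $\gamma^{-1}(V)$ that meet $\partial D$, so that $\gamma(V')$ is again an open neighbourhood of $x$. After $\Lambda$ is removed, each of these components is a connected manifold with nonempty boundary. So $c$ vanishes on $\gamma(V'-\Lambda)$, which is dense in $\gamma(V')$. A germ of $\omega$ is determined by its coefficients on the adjacent $d$-simplices, and the claim follows.

Thus $\omega$ is the constant sheaf on $O$ extended by zero. Let $F=\gamma^{-1}(x)$. As $\gamma$ is proper and is a homeomorphism over $O$,
\[
H^n(X-\{x\};\omega)\cong H^n(D-F,\partial D-F).
\]
This vanishes if $x\in O$. Otherwise $D-F$ is contractible, and by Alexander duality the group is $\tilde H^{n-1}(\partial D-F)\cong\tilde H_{d-n-1}(F)$. It is nonzero exactly when $F$ is a collapsed sphere with $i=d-n$. So each given pair yields $\Sigma_{d-i}\cong I^e$, and the other sets $\Sigma_n$ are empty. Since $e\le d-i-1$ we have $e_{d-i}=e$, and the corresponding generator in part (1) is $(p,q)$.
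\end{proof}

\begin{proof}[Verification of Example~\ref{dual}]
Apply the construction with $d=3$ and the single pair $(3,5)$. Then $X$ is a $3$-ball with a circle in its boundary collapsed to a point $v$. Triangulate $X$ with $v$ as a vertex. Let $P$ be the poset of nonempty faces and $Q$ the opposite poset. The support of $E(R(\hat P))$ is generated by $(1,1)$ and $(3,5)$, so it contains no pair with $q-p=1$. In particular $E^{3,4}(R(\hat P))=0$. By Proposition~\ref{serre}, $X$ satisfies $(S_2)$: all links of positive dimension are connected. This says that $\hat Q$ is uniform. The poset $\hat P$ is uniform because $X$ is connected through codimension one faces.

Let $Q'=Q_{<v}$. Its order complex is a subdivision of the pure $2$-dimensional complex $\lk v$. Since the links of the edges of $X$ are connected, $Q'$ is admissible and the local homology of $\lk v$ is concentrated in degree $2$. The space $X-\{v\}$ is contractible and $X\simeq S^2$, so
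\[
H_1(\lk v)\cong H_2(X,X-\{v\})\cong\KK .
\]
Corollary~\ref{buchsbaum} gives $E^{3,4}(R(\hat Q'))\ne0$. Finally, $\hat Q'$ is the interval $[\bar0,v]$ of $\hat Q$. Killing the generators outside this interval retracts $R(\hat Q)$ onto $R(\hat Q')$. Hence $E^{3,4}(R(\hat Q))\ne0$.
\end{proof}

\end{document}
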